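\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vt}{\vartheta}
\newcommand{\Rlog}{R^{\mathrm{log}}}
\newcommand{\Rorb}{R^{\mathrm{orb}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\emph{#1.}\enspace}

\title{\textbf{TWO MIRRORS OF A LOG CALABI--YAU PAIR: AGREEMENT FOR SURFACES AND A COUNTEREXAMPLE IN DIMENSION THREE}}
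\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A log Calabi--Yau pair has two mirror algebras. Gross--Siebert define one
by punctured Gromov--Witten invariants, and Tseng--You define the other by
invariants of root stacks. Their structure constants are known to differ.
We prove that the algebras are nevertheless isomorphic for every surface,
and that this fails in dimension three. The counterexample is a rational
threefold with maximal boundary whose two mirror families remain
non-isomorphic after any mirror transformation of the Novikov variables.
We compute one family from a wall structure and the other from an extended
$I$-function. They differ in one coefficient of one equation, and no change
of generators removes the difference.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Two mirror algebras and the comparison problem}

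Let $X$ be a smooth projective complex variety and $D$ a simple normal
crossings anticanonical divisor. Gross--Siebert attach to $(X,D)$ a
commutative algebra $\Rlog$, whose formal spectrum is the intrinsic mirror
family \cite{GS19}. It has a basis of theta functions, and its structure
constants are punctured invariants \cite{ACGS}. For maximal boundary it is
computed by the canonical wall structure \cite{GS22}, which extends the
construction of Gross--Hacking--Keel for surfaces \cite{GHK}.

Tseng--You put a second product on the same module, using the quantum
cohomology of the stack obtained by taking roots of large order along the
components of $D$ \cite{TY}. We write $\Rorb$ for their algebra. They ask
how its spectrum compares with other mirrors, and expect it to be ``closely
related to, if not the same as'' the Gross--Siebert mirror
\cite[Section~1.3]{TY}. An isomorphism would be useful, because
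localization and mirror theorems apply directly to root stacks.

For a smooth divisor the underlying genus-zero theories agree
\cite{ACW,FWY,BNR2}. For a normal crossings divisor they do not \cite{NR}.
Battistella--Nabijou--Ranganathan restore the agreement by blowing up
strata, in a way that depends on the numerical data \cite{BNR1,BNR2}.
The closest earlier work is Johnston's \cite{Joh24}. He shows that the
structure constants of $\Rlog$ and $\Rorb$ differ already for a surface,
and that each structure constant of $\Rlog$ is an orbifold one on a suitable
blowup; see also \cite[Section~4.1]{Joh26} for broken-line expansions.
You studies the behaviour of the orbifold theory under birational
modifications \cite{You22}. A change of basis can absorb a difference of
structure constants, so these results leave open whether the two mirror
families of a given pair are isomorphic.

\subsection{The three-dimensional problem}

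In our example, a mirror theorem computes the orbifold product deformed by
a class with one negative contact order. The relevant equation of this
deformed ring is exactly the logarithmic one. To obtain $\Rorb$, the
deformation has to be undone. Doing so creates a divisor class in a sector
of \emph{positive} contact order, and this class changes the equation. It
appears because there is an effective curve class of degree $-1$ on one
component of $D$ and of degree $0$ on all the others.

\subsection{Main results}

\paragraph{Numerical data.}
Let $P$ be a finitely generated sharp monoid of curve classes containing
the effective classes. Write $q^\beta$ for the monomials of $\CC[P]$ and
$\fm$ for its maximal monomial ideal. Both algebras are defined over the
completion $\CC[[P]]$. An isomorphism of $\CC$-algebras between them is
\emph{admissible} if it sends each $q^\beta$ into $q^\beta(1+\fm)$. This
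includes all isomorphisms of $\CC[[P]]$-algebras. It also includes those
that cover a mirror transformation $q^\beta\mapsto q^\beta e^{h\cdot\beta}$
with $h\in\fm\otimes H^2(X)$.

\begin{theorem}[Counterexample in dimension three]\label{thm:main}
There is a smooth projective rational threefold $X$ with a simple normal
crossings anticanonical divisor $D$, whose dual complex is a $2$-sphere,
with the following property. Its Mori cone is rational polyhedral, and for
the monoid $P$ of integral points of this cone there is no admissible
isomorphism $\Rorb\to\Rlog$.
\end{theorem}

Multiplying $X$ by an abelian variety changes neither algebra, so there are
counterexamples in every dimension at least three. Dimension three is the
first in which they occur.

\begin{theorem}[Comparison for surfaces]\label{thm:surfaces}
Let $X$ be a smooth projective surface and $D$ a simple normal crossings
anticanonical divisor. Then $\Rorb$ and $\Rlog$ are isomorphic as
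$\CC[[P]]$-algebras, compatibly with the weights of Section~\ref{sec:weights}.
\end{theorem}

No positivity is assumed here. For instance, $D$ may be negative definite.
The proofs also show that the orbifold algebra lacks the birational
invariance of $\Rlog$, even up to a change of basis.

\begin{corollary}[Dependence on the model]\label{cor:blowup}
For the pair in Theorem~\ref{thm:main}, there is a sequence of blowups of
strata $X'\to X$ such that the orbifold algebra of $X'$, with curve classes
pushed forward to $X$, has no weight-preserving $\CC[[P]]$-algebra
isomorphism with that of $X$.
\end{corollary}

\begin{remark}[Scope of the counterexample]
Theorem~\ref{thm:main} concerns the formal families over the Mori cone. It
makes no assertion about their general fibres. The boundary in the example
supports no ample divisor, and we do not treat higher-dimensional pairs
whose boundary does.
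\end{remark}

\subsection{Proof strategy}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Prove blowup invariance for surfaces.}
Section~\ref{sec:surfaces} realizes the algebras of a surface and of its
blowup inside the orbifold algebra of one threefold. Johnston's theorem
then gives Theorem~\ref{thm:surfaces}.
\item \textbf{Construct the threefold and compute its intrinsic mirror.}
In Section~\ref{sec:example} we blow up a toric threefold so that all walls
lie in one plane. The products of theta functions are then explicit.
\item \textbf{Compute its orbifold mirror.}
Section~\ref{sec:orbifold} evaluates an extended $I$-function and cancels
its mirror map by an explicit first-order correction.
\item \textbf{Exclude every change of generators.}
Section~\ref{sec:final} replaces an admissible isomorphism by a homogeneous
one. Few homogeneous substitutions exist, and each leads to a contradiction.
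\end{enumerate}

\section{Mirror algebras and conventions}

\subsection{Truncations and weights}\label{sec:weights}

Write $D=D_1+\dots+D_k$, and let $\Sigma(\ZZ)$ be the set of integral points
of its dual cone complex. A point $p$ consists of a vector in
$\ZZ_{\ge0}^k$, also written $p$, and a connected component $D_p$ of
$\bigcap_{p_i>0}D_i$. A \emph{truncation} $S$ is a quotient of $\CC[P]$ by a
monomial ideal containing a power of $\fm$. The algebras $\Rlog_S$ and
$\Rorb_S$ are free over $S$ with basis $\vt_p$, $p\in\Sigma(\ZZ)$, and have
products
\[
 \vt_p\vt_{p'}=\sum_{p'',\beta}N^\beta_{p,p',p''}\,q^\beta\vt_{p''}.
\]
Both are associative with unit $\vt_0$, and both reduce modulo $\fm$ to the
Stanley--Reisner ring of $\Sigma$ \cite{GS19,TY}. The algebras $\Rlog$ and
$\Rorb$ are the inverse limits over all truncations.

Put $D\cdot\beta=(D_i\cdot\beta)_i$. The \emph{weight} of $q^\beta\vt_p$ is
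$p+D\cdot\beta\in\ZZ^k$. Both products preserve weights, and the weight
spaces over a truncation are finite-dimensional. The word \emph{graded}
always refers to weights. We write $e_i$ for the unit vectors and
$\vt_i=\vt_{e_i}$.

\subsection{Root stacks and the orbifold product}

Let $\mathcal X$ be the root stack of order $r_i$ along $D_i$. We take the
$r_i$ to be distinct primes, large compared with the finitely many contact
orders and curve classes under discussion. For $c\in\ZZ^k$, let
$\mathbf 1_c$ be the unit of the twisted sector with ages $c_i/r_i$ modulo
$1$. It is zero if $\bigcap_{c_i\ne0}D_i$ is empty. For a class $\alpha$ of
complex degree $e$ on this intersection, put
\[
 [\alpha]_c=\alpha\,\mathbf 1_c\prod_{c_i<0}r_i,\qquad
 \deg[\alpha]_c=e+\#\{i:c_i<0\}.
\]
The classes of degree zero are spanned by the units $\vt_p$ of the sectors
over the strata $D_p$. The space of $n$-pointed genus-zero twisted stable
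maps has virtual dimension
\begin{equation}\label{eq:vdim}
 \dim X-3+n-\#\{\text{negative entries of the contact vectors}\}.
\end{equation}
Hence the orbifold quantum product preserves this degree. The algebra
$\Rorb_S$ is its degree-zero part, and
$N^\beta_{p,p',p''}=\langle\vt_p,\vt_{p'},[\mathrm{pt}]_{-p''}\rangle_\beta$.

Let $J(\tau)=z+\tau+O(z^{-1})$ be the $J$-function of $\mathcal X$, and let
$\cL$ be Givental's cone with the sign of $z$ reversed. We use two standard
facts \cite[Appendix~B]{CCIT09}. A point of $\cL$ of the form
$z+\tau+O(z^{-1})$ equals $J(\tau)$. Along a family of points of $\cL$, the
tangent spaces are preserved by multiplication by $z$ and by $z\partial$,
for every derivative $\partial$ in the parameters.

\begin{lemma}[The degree-zero part of the $J$-function]\label{lem:exp}
Let $x=\sum\xi_ix_i$, where $x_i\in\Rorb_S$ and the $\xi_i$ are nilpotent
variables. The degree-zero part of $J(x)$ is $z\exp(x/z)$, computed in
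$\Rorb_S$.
\end{lemma}

\begin{proof}
By \eqref{eq:vdim}, each extra insertion of degree zero lowers the degree
of a quantum product by one. So the product of two degree-zero classes
$a,b$ is unchanged by a bulk parameter of degree zero. Along such
parameters the quantum differential equation reads
$z\partial_a\partial_bJ=\partial_{ab}J$. It follows that
$(z\partial_x)^nJ(0)=z\partial_{x^n}J(0)$. By \eqref{eq:vdim} again, the
degree-zero part of the right side is $zx^n$.
\end{proof}

\subsection{Blowups of strata}

Let $Y\to X$ be a sequence of blowups of strata. It does not change
$\Sigma(\ZZ)$. Let $R_S(Y)$ be the orbifold algebra of $Y$ with curve classes
pushed forward to $X$. It is well defined and associative, because a class
on $Y$ is determined by its image and its degrees on the boundary divisors.
We grade it by the weights of $X$.

\begin{theorem}[Johnston {\cite[Theorem~1.1]{Joh24}}]\label{thm:johnston}
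Given finitely many structure constants of $\Rlog_S$, there is a sequence of
blowups of strata $Y\to X$ for which they equal the corresponding structure
constants of $R_S(Y)$.
\end{theorem}

Johnston states this for one structure constant. One model serves for
finitely many, because the sensitivity condition of \cite{BNR1,BNR2}, on
which the comparison rests, persists under further blowups.

\begin{lemma}[Reduction to blowup invariance]\label{lem:reduction}
Suppose that for every such $Y$ there is a graded $S$-algebra isomorphism
$R_S(Y)\simeq\Rorb_S$. Then there is a graded $S$-algebra isomorphism
$\Rlog_S\simeq\Rorb_S$.
\end{lemma}

\begin{proof}
Let $G$ be the finite set of $p$ with all $p_i\le1$. The $\vt_p$ with
$p\in G$ generate the Stanley--Reisner ring, hence both algebras. Choose
finitely many defining relations among them in $\Rlog_S$. Expanding these
relations involves finitely many structure constants. So
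Theorem~\ref{thm:johnston} gives a model $Y$ and a graded homomorphism
$\Rlog_S\to R_S(Y)$ with $\vt_p\mapsto\vt_p$ for $p\in G$.

Modulo $\fm$, the span of these elements is a sum of weight spaces. The
hypothesis therefore implies that they generate $R_S(Y)$. The homomorphism
is surjective, and comparing dimensions of weight spaces shows that it is
bijective.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

The threefold used below is the usual master space for a blowup; compare
\cite{Iritani}. The use of large contact orders to isolate a boundary
divisor is close to You's mid-age invariants \cite{You24}.

\begin{proposition}[Invariance under a corner blowup]\label{prop:corner}
Let $X$ be a surface, let $Y\to X$ be a sequence of blowups of strata, and
let $Y'\to Y$ be the blowup of a node of the boundary. Then there is a graded
$S$-algebra isomorphism $R_S(Y')\simeq R_S(Y)$.
\end{proposition}

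\begin{proof}
Let $W$ be the blowup of $Y\times\PP^1$ at the point over $0\in\PP^1$ given
by the node. Its boundary is the reduced preimage of the boundary of $Y$
together with the fibres over $0$ and $\infty$. The fibre over $0$ is
$H\cup E$, where $H\simeq Y'$ and $E\simeq\PP^2$. Pushing curve classes
forward to $X$ defines an associative algebra $R_S(W)$. Its basis is
$\vt_{(p,n)}$, with $(p,n)\in\Sigma(\ZZ)\times\ZZ$. Since the two fibres are
linearly equivalent, this algebra has an additional grading by $n$.

\proofstep{Step 1: the part with $n=0$}
Its structure constants count curves in fibres of $W\to\PP^1$. Over
$\Gm\subset\PP^1$, the moduli spaces and their virtual classes are those of
$Y$ multiplied by $\Gm$. Placing the point constraint over $\Gm$ identifies
this subalgebra with $R_S(Y)$.

\proofstep{Step 2: units}
Modulo $\fm$, the product $\vt_{(0,n)}\vt_{(0,n')}$ is a multiple of
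$\vt_{(0,n+n')}$. The coefficient can be computed over a general point of
$X$, so it is that of $(\PP^1,0+\infty)$. It is $1$ for $n,n'>0$, where it is
a Chen--Ruan product. It is also $1$ for $(n,n')=(1,-1)$, where it counts
the identity map. Thus $\vt_{(0,n)}$ is a unit for $n>0$.

\proofstep{Step 3: large contact orders}
We claim that, for fixed $p,p'$ and all large $n,n'$,
\begin{equation}\label{eq:stable}
 \vt_{(p,n)}\vt_{(p',n')}
 =\sum_{p'',\beta}N^\beta_{p,p',p''}(Y')\,q^\beta\vt_{(p'',n+n')}.
\end{equation}
For large $n,n'$ the three markings map to $H$, and their contact orders
with the other boundary divisors are those prescribed on $Y'$. The curve
class on $W$ is independent of $n,n'$, and the curves lie in $H\cup E$.

Apply virtual localization \cite{GP} to the action of $\Gm$ on $\PP^1$. The
fixed locus in $H\cup E$ consists of $H$ and the point
$o=E\cap\Delta_1\cap\Delta_2$, where $\Delta_1,\Delta_2$ come from the two
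branches of the node. A fixed map is described by a tree. Its vertices are
the connected components of the preimage of $H\sqcup\{o\}$, and its edges
cover lines in $E$ through $o$. Assign a contact vector to each branch of
each node by requiring that the vectors on every connected subcurve add up
to its degrees on the boundary. These vectors give the ages. In particular,
a nonzero entry forces the point into the corresponding divisor.

No edge separates two markings. Otherwise its contact order with $H+E$ at
$o$ would have absolute value at least $\min(n,n')$. But its order with $H$
there is zero, and its order with $E$ is bounded independently of $n,n'$.
So the markings lie on one vertex over $H$, which we take as the root.

Suppose the tree has an edge, and choose a vertex $v$ over $o$ farthest from
the root. On an edge of degree $d$, the contact orders with $\Delta_i$ at the
two ends add up to $d$. Since $H\cap\Delta_1\cap\Delta_2=\varnothing$, the
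edge from $v$ towards the root has order zero with some $\Delta_i$ at its end
in $H$. It therefore has positive order with $\Delta_i$ at $o$. The orders
at $v$ add up to zero, so another edge at $v$ has negative order with
$\Delta_i$ at $o$, hence positive order at its end in $H$.

The vertex at that end is a leaf. It is a one-pointed stable map to the
gerbe over $H$ with negative contact order along $\Delta_i$. By
\eqref{eq:vdim} for the surface $H$, its moduli space has negative virtual
dimension. The virtual class of the fixed locus is pulled back from the
product of the vertex classes, so it vanishes.

The remaining fixed locus consists of maps to the $\mu_r$-gerbe over the
root stack of $Y'$, where $r$ is the root order along $H$. Its virtual
normal bundle is the index of the root line of $H$, which has rank zero by
orbifold Riemann--Roch. Only the leading term $1$ of the inverse Euler class
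contributes. Forgetting the gerbe has virtual degree $1/r$ in genus zero
\cite{TT}; see also \cite[Section~2.2.3]{TY}. This cancels the factor $r$
attached to the negative contact with $H$, and \eqref{eq:stable} follows.

\proofstep{Step 4: the isomorphism}
By \eqref{eq:stable}, $\vt_{(p,n)}\vt_{(0,n')}=\vt_{(p,n+n')}$ for large
$n,n'$. So $\vt_{(p,n)}\vt_{(0,n)}^{-1}\in R_S(Y)$ is independent of large
$n$. Sending $\vt_p$ to this element defines a graded map
$R_S(Y')\to R_S(Y)$, which is multiplicative by \eqref{eq:stable}. It is
injective because the $\vt_{(p,n)}$ are linearly independent. Comparing
dimensions of weight spaces shows that it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Proposition~\ref{prop:corner} and Lemma~\ref{lem:reduction} give a graded
isomorphism modulo $\fm^n$ for every $n$. These isomorphisms form a torsor
under the linear algebraic group of graded automorphisms. For fixed $n$, the
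images of the higher torsors form a descending chain of nonempty closed
subsets, which stabilizes. Hence the inverse limit is nonempty.
\end{proof}

\section{The threefold and its intrinsic mirror}\label{sec:example}

\subsection{Construction}

In $\ZZ^3$, put $v_1=(3,2,1)$ and $v_2=(0,0,-1)$. In the horizontal plane
$\ZZ^2\times0$, put
\[
\begin{array}{cccccccc}
v_3&v_4&v_5&v_6&v_7&v_8&v_9&v_{10}\\\hline
(1,1)&(3,4)&(2,3)&(1,2)&(0,1)&(-1,-1)&(1,0)&(2,1)
\end{array}
\]
On every model, $D_i$ denotes the boundary divisor belonging to $v_i$.

Let $\overline Y$ be the toric threefold whose maximal cones are
$\langle v_1,v_7,v_2,v_9\rangle$ and the four cones joining its facets to
$v_8$. The divisor $D_8$ is ample on $\overline Y$. Insert the diagonal
$\langle v_1,v_2\rangle$, and take the star subdivisions at $v_3$ and
$v_{10}$. The result is a smooth projective toric threefold $Y$. We have
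\[
 v_1+v_2+v_7=3v_3,\qquad v_1+v_2+v_9=2v_{10},\qquad v_3+v_{10}=v_1+v_2,
\]
and $D_3,D_{10}\subset Y$ are projective planes.

Let $\chi$ be the character given by the third coordinate. It rules the
surfaces $D_7$ and $D_9$. Choose distinct
$\alpha_0,\alpha_1,\alpha_2\in\CC^\times$, and take the disjoint fibres
\[
 Z_0=\{\chi=\alpha_0\}\subset D_9,\qquad
 Z_j=\{\chi=\alpha_j\}\subset D_7\quad(j=1,2).
\]
Let $X_0$ be the blowup of $Y$ along these curves, with exceptional divisors
$E_0,E_1,E_2$ and with the strict transform of the toric boundary. Finally,
blow up $D_3\cap D_7$, then $D_3\cap D_6$, then $D_3\cap D_5$. This creates
$D_6,D_5,D_4$ in turn. Call the resulting log Calabi--Yau pair $(X,D)$.

Its dual complex is a triangulated sphere. The vertices $3,4,\dots,10$ form
a path. The triangles are $\{1,i,i+1\}$ and $\{2,i,i+1\}$ for $3\le i\le9$,
together with $\{1,2,3\}$ and $\{1,2,10\}$.

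\subsection{A face of the Mori cone}

The divisors $D_1$ and $D_2$ are linearly equivalent. The following five
curves have degree zero on every $D_i$ that is not displayed.
\[
\begin{array}{l|rrrr|rrr}
 &D_1,D_2&D_3&D_4&D_{10}&E_0&E_1&E_2\\\hline
\epsilon=[D_9\cap D_{10}]&1&0&0&-2&1&0&0\\
\zeta=[D_1\cap D_2]&-1&1&0&1&0&0&0\\
\gamma=[D_3\cap D_4]&1&0&-1&0&0&1&1\\
\eta_1=[D_3\cap E_1]&0&-3&1&0&0&-1&0\\
\eta_2=[D_3\cap E_2]&0&-3&1&0&0&0&-1
\end{array}
\]
The horizontal two-dimensional torus acts on $X$, with rational quotient
$\chi$. By the description of Cox rings in complexity one \cite{HS},
\begin{equation}\label{eq:cox}
 \operatorname{Cox}(X)=\CC[Y_1,\dots,Y_{10},u_j,u_j']\big/
 (Y_1-\alpha_jY_2-u_ju_j':j=0,1,2),
\end{equation}
where $Y_i$ defines $D_i$ and $u_j$ defines $E_j$. In particular, the Mori
cone is rational polyhedral. From now on, $P$ is its monoid of integral
points.

\begin{lemma}[The five classes span a face]\label{lem:face}
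The classes $\epsilon,\zeta,\gamma,\eta_1,\eta_2$ freely generate a face of
$P$.
\end{lemma}

\begin{proof}
Consider the face spanned by the curves contracted by $X\to\overline Y$.
Such a curve is $D_1\cap D_2$, or lies in one of $D_3,\dots,D_6,D_{10}$, or
is a fibre of some $E_j\to Z_j$. A curve of the last kind specializes into
those five surfaces.

The surface $D_3$ is a plane blown up twice, and its curves are generated by
$\gamma,\eta_1,\eta_2$. The surface $D_{10}$ is a plane blown up once, and its
curves are generated by $\epsilon$ and $\eta_0=[D_{10}\cap E_0]$. The
surfaces $D_4,D_5,D_6$ are ruled, with fibres $\varphi_4,\varphi_5,\varphi_6$.
Their boundary sections are $\gamma$ and
\[
 [D_4\cap D_5]=\gamma,\qquad [D_5\cap D_6]=\gamma+\varphi_5,\qquad
 [D_6\cap D_7]=\gamma+\varphi_5+2\varphi_6 .
\]
So the face is spanned by $\epsilon,\zeta,\gamma$ and the six classes
$\eta_j,\varphi_i$. The first three have independent images in $Y$, and the
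other six form a basis of the classes contracted in $Y$. The face is
therefore simplicial, and any subset of its generators spans a face. The
table shows that an integral class in the span of our five curves has
integral coordinates.
\end{proof}

Put $s=q^\epsilon$, $t=q^\zeta$, $A=q^\gamma$ and $a_j=q^{\eta_j}$. For the
rest of the paper we work over the truncation
\[
 S=\CC[s,t,A,a_1,a_2]\big/\bigl(s^2,\ t^3,\ (A,a_1,a_2)^6\bigr).
\]
Set
\[
 \delta=st^2,\qquad B=A(a_1+a_2),\qquad C=Aa_1a_2,\qquad
 \fn=(t^2,A,a_1,a_2).
\]
The annihilator of $\delta$ is $(s,t)$. Let
\[
 g(y_3,y_4)=Ay_4^2+By_3^3y_4+Cy_3^6=A(y_4+a_1y_3^3)(y_4+a_2y_3^3),
\]
and write $g_3,g_4$ for its partial derivatives.

\begin{definition}[Generators of type $\kappa$]\label{def:type}
Let $R$ be $\Rlog_S$ or $\Rorb_S$. Elements $x_1,\dots,x_{10}\in R$ are
\emph{generators of type $\kappa$} if $x_i$ has weight $e_i$, if
$x_i\equiv\vt_i$ modulo $\fm$, and if
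\begin{gather}
 x_1x_2x_4=g(x_3,x_4)+\kappa\,\delta\,Cx_3^4\,g_4(x_3,x_4),\label{eq:R1}\\
 x_3x_9\equiv0\pmod{\fn},\label{eq:R2}\\
 x_1x_2x_9\equiv s\,x_9x_{10}^2,\qquad x_3x_{10}\equiv t\,x_1x_2
 \pmod{\fn+(st)}.\label{eq:R3}
\end{gather}
\end{definition}

\subsection{The logarithmic relations}

\begin{proposition}[The intrinsic mirror]\label{prop:log}
The algebra $\Rlog_S$ has generators of type $1$. It also has an
$S$-automorphism that exchanges $\vt_1$ and $\vt_2$ and fixes the other
$\vt_i$.
\end{proposition}

\begin{proof}
\proofstep{Step 1: the wall structure}
The structure constants of $X_0$ count broken lines in its canonical wall
structure \cite{GS22}. For a blowup of a toric variety along hypersurfaces in
its boundary, that wall structure is a piecewise linear transform of a
scattering diagram in the fan \cite[Theorem~6.1]{AG}. The broken lines can be
counted in that diagram; see also \cite{Arguz}.

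In our case the initial walls are the horizontal cones of $Y$ next to $v_9$,
with function $1+\tau_0w^{v_9}$, and those next to $v_7$, with function
$(1+\tau_1w^{v_7})(1+\tau_2w^{v_7})$. They lie in one plane, so their
automorphisms commute. The consistent diagram is thus the whole horizontal
plane, with function
\[
 \omega=(1+\tau_0w^{v_9})(1+\tau_1w^{v_7})(1+\tau_2w^{v_7}).
\]
Identify $\Sigma(\ZZ)$ with $\ZZ^3$. The theta function of a point $m$ with
third coordinate $m_3$ is then $w^m\omega^{\max(0,m_3)}$. In the expansion of
a product, the monomial $\tau_0^{d_0}\tau_1^{d_1}\tau_2^{d_2}$ stands for
$q^\beta$, where $E_j\cdot\beta=d_j$ and $D\cdot\beta$ is dictated by the
weights. The logarithmic structure constants are invariant under blowups of
strata \cite{Joh22}, so the same rule holds on $X$.

In particular, the theta functions of horizontal points multiply as
monomials, and $\vt_1\vt_2=w^{v_1+v_2}\omega$. These rules determine all
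products, and they are symmetric in $\vt_1$ and $\vt_2$.

\proofstep{Step 2: the relations}
Let $u$ be the theta function of $v_1+v_2$. Reading off curve classes from
the table, we obtain over $S$
\begin{gather*}
 \vt_1\vt_2=u+B\vt_3^3+A\vt_4+s\vt_{10}^2+\delta(Bu\vt_3+AC\vt_3^4),\\
 u\vt_4=C\vt_3^6,\qquad \vt_3\vt_{10}=tu,\qquad
 \vt_4\vt_{10}^2=t^2Cu\vt_3^4 .
\end{gather*}
The products of $\vt_9$ with $u$, $\vt_3$ and $\vt_4$ vanish, because their
curve classes have degree one on $D_9$. This gives \eqref{eq:R2} and
\eqref{eq:R3} for the $\vt_i$. Multiplying the first equation by $\vt_4$
gives
\[
 \vt_1\vt_2\vt_4=g(\vt_3,\vt_4)+\delta C\vt_3^4\,(u+B\vt_3^3+A\vt_4)
 =g(\vt_3,\vt_4)+\delta C\vt_3^4\,\vt_1\vt_2 .
\]
Take $x_4=\vt_4-\delta C\vt_3^4$, and $x_i=\vt_i$ for $i\ne4$. Since
$\delta^2=0$, equation \eqref{eq:R1} holds with $\kappa=1$.
\end{proof}

\section{The orbifold mirror of the threefold}\label{sec:orbifold}

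\subsection{The extended $I$-function}

The equations in \eqref{eq:cox} are sections of a line bundle that is not
nef. We therefore use the following mirror theorem, which also follows from
quasimap wall-crossing \cite{Zhou}.

\begin{theorem}[J.~Wang \cite{Wang}]\label{thm:wang}
Let $\mathcal Z$ be a smooth complete intersection in a proper toric
Deligne--Mumford stack, presented as a GIT quotient of an affine space by a
torus. Let $\lambda$ be a rational cocharacter. For a coordinate or an
equation $f$, with divisor class $L_f$ and degree $\lambda_f$, put
\[
 \pi_\lambda(f)=\frac{\prod_{0<l\le\lambda_f}(L_f+lz)}
 {\prod_{\lambda_f<l<0}(L_f+lz)},\qquad l\equiv\lambda_f\bmod1 .
\]
Let $\mathcal F_\lambda\subset\mathcal Z$ be the zero locus of the coordinates
whose degree is not in $\ZZ_{\ge0}$. Regard it in the sector of
$e^{-2\pi\sqrt{-1}\lambda}$, with the virtual class defined by the equations
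whose degree is in $\ZZ_{\ge0}$. Then the series
\[
 z\sum_\lambda q^\lambda\,
 \frac{\prod_{\mathrm{equations}}\pi_\lambda(f)}
 {\prod_{\mathrm{coordinates}}\pi_\lambda(f)}\,
 [\mathcal F_\lambda]^{\mathrm{vir}}
\]
lies on the cone of $\mathcal Z$.
\end{theorem}

For a curve class $\beta$, put $d=D_1\cdot\beta$ and $d_j=E_j\cdot\beta$. Let
$\Pi(L,n)=\prod_{l\le n}(L+lz)/\prod_{l\le0}(L+lz)$. Define
\[
 \Gamma_\beta=
 \begin{cases}
 \displaystyle\prod_{j=0}^2\frac{\Pi(D_1,d)}{\Pi(E_j,d_j)\,\Pi(D_1-E_j,d-d_j)}
   &\text{if }d\ge0,\\[4mm]
 \displaystyle\prod_{j=0}^2\frac{\prod_{d-d_j<l\le d}(D_1+lz)}{d_j!\,z^{d_j}}
   &\text{if $d<0$ and all }d_j\ge0,
 \end{cases}
\]
and $\Gamma_\beta=0$ otherwise. This is a polynomial in $z^{-1}$ with
constant term $\prod_j\binom d{d_j}$, where a binomial coefficient with
negative lower entry is zero. For $b\in\ZZ^{10}$ and a factor $\rho$, which
may depend on $c$ and $\beta$, set
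\[
 I_b(\rho)=\sum_{\nu\in\ZZ_{\ge0}^{10}}\sum_\beta
 \frac{\xi^\nu q^\beta}{\nu!\,z^{|\nu|}}\;
 \frac{\rho\,\Gamma_\beta\,[1]_c}{\prod_{c_i<0}(D_i-c_iz)},
 \qquad c=\nu+b-D\cdot\beta .
\]
We work over $S$ and modulo $(\xi)^{10}$, so only finitely many $c$ occur.
When a contact vector is written with four entries, the others are zero. Put
\[
 b=(1,1,-2,0),\qquad b'=(0,0,-2,1),\qquad b''=(0,0,4,-1).
\]

\begin{lemma}[A point of the cone and its tangent vectors]\label{lem:cone}
The series $I=I_0(z)$ lies on $\cL$. For every $\Lambda\in H^2(X)\otimes S$,
the following series are tangent to $\cL$ at $I$:
\begin{gather*}
 T=I_b(D_3-c_3z),\qquad T'=I_{b'}(D_3-c_3z),\qquad T''=I_{b''}(D_4-c_4z),\\
 I_{e_3}(z),\qquad I_{e_3}\bigl(\Lambda+(\Lambda\cdot\beta)z\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
\proofstep{Step 1: the presentation}
For a general ample class, \eqref{eq:cox} presents $X$ as a complete
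intersection in a proper toric stack. Substituting $Y_i=y_i^{r_i}\xi_i$
presents $\mathcal X$ in the same way, with $\xi_i\ne0$ on the stable locus.
This is the presentation by an extended stacky fan \cite[Section~2]{CCIT19}.
A cocharacter with $\mathcal F_\lambda\ne\varnothing$ consists of a class
$\beta\in P$ and degrees $\nu_i\ge0$ of the $\xi_i$. We write its monomial as
$q^\beta\xi^\nu$. The coordinate $y_i$ has degree $-c_i/r_i$. It contributes
$r_i/(D_i-c_iz)$ if $c_i<0$, and $1$ otherwise.

If $d\ge0$, the class $[\mathcal F_\lambda]^{\mathrm{vir}}$ is $\mathbf 1_c$
times the divisor classes of those $u_j,u_j'$ that have negative degree.
This gives the first formula for $\Gamma_\beta$. If $d<0$, then $c_1,c_2>0$,
so the sector lies over $D_1\cap D_2$. There $u_j\ne0$ and $u_j'=0$. Thus
$\mathcal F_\lambda$ is empty if some $d_j<0$, and is the whole sector
otherwise. This gives the other formulas, and $I\in\cL$.

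\proofstep{Step 2: tangent vectors}
Extend the presentation further by the box element $b+r_3e_3$, and
differentiate in the new variable at zero. The contact vector is shifted by
$b$, and the degree of $y_3$ becomes $-1-c_3/r_3$. The summand acquires the
factor $(D_3-c_3z)/(r_3z)$. So the derivative is $T/r_3$. The same argument
gives $T'$ and $T''$.

The last two series are $z\partial_{\xi_3}I$ and
$z\partial_{\xi_3}\partial_\Lambda I$. Here $\partial_\Lambda$ is the
derivative in the divisor direction $\Lambda$. By the divisor equation, it
multiplies the term of class $\beta$ by $\Lambda/z+\Lambda\cdot\beta$.
\end{proof}

\subsection{Cancelling the mirror map}

A class that survives in $S$ has the form
$\beta=j\epsilon+n\zeta+m\gamma+n_1\eta_1+n_2\eta_2$, with $j\le1$ and
$n\le2$. Put $n'=n_1+n_2$. Then
\begin{equation}\label{eq:degrees}
\begin{gathered}
 d=j-n+m,\qquad (d_0,d_1,d_2)=(j,\ m-n_1,\ m-n_2),\\
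 -D\cdot\beta=-d(e_1+e_2)+(3n'-n)e_3+(m-n')e_4+(2j-n)e_{10}.
\end{gathered}
\end{equation}
Put $q_1=Aa_2$ and $q_2=Aa_1$, and fix
\[
 \Lambda=q_1(D_1-E_1)+q_2(D_1-E_2)-BD_3 .
\]

\begin{lemma}[The corrected $I$-function]\label{lem:corrected}
The series
\[
 \widetilde I=I+\frac\delta2\Bigl(T-AT'+4CT''
 +I_{e_3}\bigl(Bz+\Lambda+(\Lambda\cdot\beta)z\bigr)\Bigr)
\]
equals $J(\sum\xi_ix_i)$, where $x_i\in\Rorb_S$ has weight $e_i$ and is
congruent to $\vt_i$ modulo $\fm$.
\end{lemma}

\begin{proof}
Since $\delta^2=0$, Lemma~\ref{lem:cone} gives $\widetilde I\in\cL$. We first
compute it at $\xi=0$ modulo $z^{-1}$, and write $\sim$ for equality in this
sense. Each negative entry of $c$ contributes a factor $z^{-1}$. When
$d\ge0$, so does each of $d_0,d_1,d_2$ that lies outside $[0,d]$. A summand
with two such factors can be ignored.

\proofstep{Step 1: the series $I$}
If $c_{10}\ne0$, the sector is empty unless $c_3=c_4=0$. By
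\eqref{eq:degrees} this leaves $\beta=\epsilon$, for which $c$ has two
negative entries. We may thus assume that $(j,n)$ is $(0,0)$ or $(1,2)$.

Let $(j,n)=(0,0)$ and $\beta\ne0$. If $m>0$, then $c_1,c_2<0$. If $m=0$, then
$c_4<0$ and one of $d_1,d_2$ is negative. All these summands can be ignored.

Let $(j,n)=(1,2)$. If $m\ge2$, then $c_1,c_2<0$. If $m=1$, then $d=0$ and
$d_0=1$, and in addition either $(d_1,d_2)\ne(0,0)$ or $c_4=-1$. If $m=0$,
then $d=-1$, and $\Gamma_\beta=0$ unless $n'=0$. In this last case $c=b$, the
sector is a point, and $\Gamma_\beta=-1$. Hence
\begin{equation}\label{eq:mirrormap}
 I\sim z-\tfrac12\delta\,[1]_b .
\end{equation}

\proofstep{Step 2: the corrections}
These are multiplied by $\delta$, so only classes with $j=n=0$ matter. In
$T$, the summands with $m\ge2$ have $c_1,c_2<0$. Those with $m=0$ and $n'>0$
have empty sector, since $D_1\cap D_2\cap D_4=\varnothing$. For $m=1$, a
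summand with $n_1\ge2$ or $n_2\ge2$ has two factors $z^{-1}$. The classes that
remain are $0$, $\gamma$, $\gamma+\eta_1$, $\gamma+\eta_2$ and
$\gamma+\eta_1+\eta_2$. On $D_3$ we have $E_0=0$ and
\[
 \Gamma_{\gamma+\eta_2}=1+\frac{D_1-E_1+E_2}z+O(z^{-2}),\qquad
 \Gamma_{\eta_2}=\frac{E_2}z+O(z^{-2}),
\]
and symmetrically for $\eta_1$. Therefore
\[
 T\sim[1]_b+A[1]_{b'}-4C[1]_{b''}-[Bz+\Lambda+q_1E_2+q_2E_1]_{e_3}.
\]
In the other three series, the summands with $m>0$ have $c_1,c_2<0$. Those
with $m=0$ and $n'>0$ have $d_1<0$ or $d_2<0$. They also have $c_4<0$, except
for the classes $\eta_1,\eta_2$ in $T'$. So
\begin{gather*}
 T'\sim[1]_{b'}-[a_1E_1+a_2E_2]_{e_3},\qquad T''\sim[1]_{b''},\\
 I_{e_3}\bigl(Bz+\Lambda+(\Lambda\cdot\beta)z\bigr)\sim[Bz+\Lambda]_{e_3}.
\end{gather*}
Combining these with \eqref{eq:mirrormap} gives $\widetilde I\sim z$.

\proofstep{Step 3: the terms involving $\xi$}
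Give $z$ and the $\xi_i$ degree one. Then $\widetilde I$ is homogeneous of
degree one. Hence $\widetilde I=z+\sum\xi_ix_i+O(z^{-1})$ with
$\deg x_i=0$, and so it equals $J(\sum\xi_ix_i)$. The weight of $x_i$ and its
reduction modulo $\fm$ are visible in the series.
\end{proof}

\subsection{The orbifold relations}

\begin{proposition}[The orbifold mirror]\label{prop:orb}
The algebra $\Rorb_S$ has generators of type $3/2$.
\end{proposition}

\begin{proof}
\proofstep{Step 1: a formula for polynomials in the $x_i$}
Define an $S$-linear map from Laurent polynomials in $y_1,\dots,y_{10}$ to
$\Rorb_S$ by $\{y^c\}=\vt_c$ for $c\in\Sigma(\ZZ)$, and $\{y^c\}=0$
otherwise. Put
\[
 F=\sum_\beta\binom d{d_0}\binom d{d_1}\binom d{d_2}\,q^\beta y^{-D\cdot\beta}.
\]
Let $\theta_i=y_i\,\partial/\partial y_i$, and let $\nabla$ be the derivation
$q^\beta\mapsto(\Lambda\cdot\beta)q^\beta$. Compare the degree-zero parts in
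Lemmas~\ref{lem:exp} and~\ref{lem:corrected}. For a polynomial $f$ of degree
at most nine, we find
\begin{equation}\label{eq:poly}
 f(x)=\{fF\}+\frac\delta2\Bigl\{-\theta_3\bigl((y^b-Ay^{b'})fF\bigr)
 -4C\theta_4(y^{b''}fF)+By_3fF+y_3f\nabla F\Bigr\}.
\end{equation}

\proofstep{Step 2: the first term}
Take $f=y_1y_2y_4-g-\delta Cy_1y_2y_3^4$. Each of its monomials is divisible
by $y_4$ or by $y_3^2$. By \eqref{eq:degrees}, the terms of $F$ that involve
$y_{10}$ therefore contribute nothing to $\{fF\}$. Put $h=g/(y_1y_2y_4)$. By
the binomial theorem, the remaining terms of $F$ add up to
\[
 \frac1{1-h}+\delta\Bigl(-\frac{y_1y_2}{y_3^2}
 +\frac{Cy_3^4}{y_4}\,\frac h{(1-h)^2}\Bigr).
\]
The product of this expression with $f$ is
\[
 y_1y_2y_4\bigl(1-\delta\,y_3^{-2}(y_1y_2-Ay_4-By_3^3)\bigr).
\]
Since $D_1\cap D_2\cap D_4$ is empty, $\{fF\}=0$.

\proofstep{Step 3: the correction}
In the second term of \eqref{eq:poly} we may work modulo $(s,t)$, where
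$fF=y_1y_2y_4$. The first summand then has a negative power of $y_3$. The
second is zero because $y^{b''}fF$ does not involve $y_4$. The third is
divisible by $y_1y_2y_4$. So only the fourth contributes, and
$f\nabla F=(\nabla g)F$. We conclude that
\[
 f(x)=\tfrac12\delta\,x_3\,(\nabla g)(x_3,x_4).
\]
The divisor $D_1-E_1$ has degrees $0,0,1,1$ on the classes of $A,q_1,q_2,C$,
and $D_1-E_2$ has degrees $0,1,0,1$. The degree of $D_3$ on each term of $g$
is minus the exponent of $y_3$. Using $q_1q_2=AC$, we get
\[
 \nabla g=2ACy_3^3y_4+BCy_3^6+By_3g_3=Cy_3^3g_4+By_3g_3 .
\]
Thus
\[
 x_1x_2(x_4-\delta Cx_3^4)=g+\tfrac12\delta Cx_3^4g_4+\tfrac12\delta Bx_3^2g_3 .
\]
Take $x_3+\frac12\delta Bx_3^2$ and $x_4-\delta Cx_3^4$ as the new third and
fourth generators. Then \eqref{eq:R1} holds with $\kappa=3/2$.

\proofstep{Step 4: the other relations}
Modulo $\fn$ we have $\delta=0$ and
\[
 F=1+t\,\frac{y_1y_2}{y_3y_{10}}+s\,\frac{y_{10}^2}{y_1y_2},
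\]
since the coefficient of $st$ contains $\binom01=0$. Formula \eqref{eq:poly}
now gives \eqref{eq:R2} and \eqref{eq:R3}.
\end{proof}

\begin{remark}[Origin of the discrepancy]
The polynomial $f$ in Step~2 is the logarithmic relation, which
Proposition~\ref{prop:log} obtained independently from broken lines. The
additional $\frac12$ in the type comes from the divisor class $\Lambda$ in the
sector $e_3$. That sector is reached by the classes
$\epsilon+2\zeta+\gamma+\eta_j$, whose boundary degrees are $-e_3$.
\end{remark}

\section{The final comparison}\label{sec:final}

We use the word admissible over $S$ in the same sense as over $\CC[[P]]$.
Admissible isomorphisms preserve monomial ideals, so they pass to every
truncation. They are linear over $S/\fm^2$.

\begin{lemma}[Making an isomorphism graded]\label{lem:graded}
Let $\phi:\Rorb_S\to\Rlog_S$ be admissible, with graded reduction modulo
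$\fm$. Then there is a graded $S$-algebra isomorphism with the same
reduction.
\end{lemma}

\begin{proof}
Write $\phi=\sum\phi_w$, where $\phi_w$ shifts weights by $w$. The sum is
finite, because the algebra is finitely generated and $\fm$ is nilpotent.
Suppose that $\phi_w\equiv0$ modulo $\fm^n$ for all $w\ne0$, where $n\ge1$.
Choose a linear form $l$ that is nonzero on the nonzero $w$ that occur. On
either algebra, let $\mathsf E$ be the derivation that multiplies the part of
weight $w$ by $l(w)$. Then
\[
 \partial=\mathsf E-\phi\,\mathsf E\,\phi^{-1}=\sum_wl(w)\,\phi_w\phi^{-1}
\]
is a derivation of $\Rlog_S$. It vanishes modulo $\fm^n$ and sends $q^\beta$
into $q^\beta\fm$. Its homogeneous components $\partial_w$ are derivations
with the same two properties, and $\partial_w\phi_0\equiv l(w)\phi_w$ modulo
$\fm^{n+1}$. Summing over the nonzero $w$ that occur in $\phi$, we see that
$\exp(-\sum\partial_w/l(w))\circ\phi$ is admissible and is graded modulo
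$\fm^{n+1}$.

By induction we obtain a graded admissible isomorphism. By
\eqref{eq:degrees}, the weight-zero part of $S$ is $\CC$. So this isomorphism
fixes every $q^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\phi:\Rorb_S\to\Rlog_S$ is admissible. Let $x_i$ be generators
of type $1$ of $\Rlog_S$. The monomials $x^p$, $p\in\Sigma(\ZZ)$, form an
$S$-basis. Let $X_i\in\Rlog_S$ be the images under $\phi$ of generators of
type $3/2$.

\proofstep{Step 1: the central fibre}
Modulo $\fm$, the map $\phi$ is an automorphism of a union of affine
three-spaces. The dual complex is a sphere, so each component meets the
others exactly along its coordinate planes. These planes are therefore
permuted. It follows that $X_i\equiv\lambda_ix_{\sigma(i)}$ for scalars
$\lambda_i\in\CC^\times$ and an automorphism $\sigma$ of the dual complex.
Such a $\sigma$ can only exchange $1$ and $2$, reverse the path $3,\dots,10$,
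or do both. By Proposition~\ref{prop:log} we may assume that it fixes $1$
and $2$.

Reduce the first relation of \eqref{eq:R3} for the $X_i$ modulo
$\fn+(t)$. Take the coefficient of $s$ modulo $(x_1,x_2)$. If $\sigma$
reverses the path, the left side gives $0$ and the right side gives a nonzero
multiple of $x_3^2x_4$. So $\sigma$ is the identity, and the same coefficient
gives $\lambda_1\lambda_2=\lambda_{10}^2$. Treat the second relation in the
same way, taking the coefficient of $t$ modulo $(x_3,x_{10})$. Together we
obtain
\begin{equation}\label{eq:scalars}
 \lambda_1\lambda_2=\lambda_{10}^2=\lambda_3\lambda_{10}.
\end{equation}
By Lemma~\ref{lem:graded} we may now assume that $\phi$ is graded and
$S$-linear.

\proofstep{Step 2: homogeneous substitutions}
A monomial $q^\beta x^p$ of weight $e_i$ has $p=e_i-D\cdot\beta\in\Sigma(\ZZ)$.
For $i\le4$ and $\beta\ne0$, equation \eqref{eq:degrees} leaves these values
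of $(j,n,m,n')$:
\[
 (1,2,1,1)\ \text{for all }i;\qquad (1,1,0,0)\ \text{for }i=3;
\]
\[
 (0,0,0,1),\ (1,2,0,1),\ (1,2,1,2)\ \text{for }i=4.
\]
Consequently
\begin{align*}
 X_i&=\lambda_ix_i(1+\delta l_ix_3)\qquad(i=1,2),\\
 X_3&=\lambda_3x_3(1+\delta l_3x_3)+\mu\,st\,x_{10},\\
 X_4&=\lambda_4x_4(1+\delta l_4x_3)+\mu_0x_3^3
      +\delta(\mu_1x_1x_2x_3+\mu_2x_3^4).
\end{align*}
Here the $l_i$ are linear combinations of $Aa_1$ and $Aa_2$, the number $\mu$
is complex, and $\mu_0,\mu_1,\mu_2$ are polynomials in $A,a_1,a_2$.

Modulo $\fn$, weights give $X_9=\lambda_9x_9$. Relation \eqref{eq:R2} then
reads $\mu\,st\,x_9x_{10}=0$, so $\mu=0$. Modulo $(s,t)$, relation
\eqref{eq:R1} becomes
\[
 \lambda_1\lambda_2\bigl(\lambda_4\,g(x_3,x_4)+\mu_0x_1x_2x_3^3\bigr)
 =g(\lambda_3x_3,\ \lambda_4x_4+\mu_0x_3^3).
\]
This forces $\mu_0=0$ and $\lambda_1\lambda_2=\lambda_4=\lambda_3^3$. With
\eqref{eq:scalars}, we get $\lambda_1\lambda_2=\lambda_3=\lambda_4=1$.

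\proofstep{Step 3: the coefficient of $\delta$}
Compare \eqref{eq:R1} for the $X_i$, where $\kappa=3/2$, with \eqref{eq:R1}
for the $x_i$, where $\kappa=1$. Modulo $(s,t)$ we find
\begin{multline*}
 (l_1+l_2+l_4)x_3g-l_3x_3^2g_3-l_4x_3x_4g_4\\
 +(\mu_1x_1x_2x_3+\mu_2x_3^4)(x_1x_2-g_4)=\tfrac12Cx_3^4g_4 .
\end{multline*}
Expand this in the monomial basis, using $x_1x_2x_4=g$. The coefficient of
$x_1^2x_2^2x_3$ gives $\mu_1=0$. The coefficient of $x_1x_2x_3^4$ then gives
$\mu_2=0$. Since $x_3g_3=6g-3x_4g_4$, what remains has the form
\[
 x_3(l\,g+l'x_4g_4)=\tfrac12Cx_3^4g_4,
\]
with $l,l'$ linear combinations of $Aa_1$ and $Aa_2$. The coefficients of
$x_3^7$, $x_3x_4^2$ and $x_3^4x_4$ give
\[
 Cl=\tfrac12BC,\qquad A(l+2l')=0,\qquad B(l+l')=AC .
\]
These equations have degree at most five in $A,a_1,a_2$, so they hold in the
polynomial ring. The first two give $l=B/2$ and $l'=-B/4$. The third then
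says that
\[
 B^2-4AC=A^2(a_1-a_2)^2
\]
vanishes, which is false. So there is no admissible isomorphism over $S$,
and hence none over $\CC[[P]]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Otherwise Lemma~\ref{lem:reduction} would give an $S$-algebra isomorphism
$\Rorb_S\simeq\Rlog_S$, which the preceding proof excludes.
\end{proof}

\end{document}
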